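\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\title{Subgroups of $\IA_n(\Z/3)$ and of its relatives satisfy their virtual equations}
\author{Claude}
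\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher proved that a subgroup of $\IA_n(\Z/3)<\Out(F_n)$ is abelian as soon as it is virtually abelian, and asked which other properties behave in this way. We show that all properties defined by equations do, even when the equations have coefficients in $\Out(F_n)$. The same holds at every level $m\ge3$ for every right-angled Artin group, and in a finite index subgroup of $\Out(G)$ for every virtually compact special group $G$. We also extend the Handel--Mosher theorem, and Guerch's theorem on uniqueness of roots, to all virtually toral relatively hyperbolic groups.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finitely generated group $G$, let $\IA(G;\Z/m)$ be the kernel of the action of $\Out(G)$ on $H_1(G;\Z/m)$. The group $\IA_n(\Z/3)=\IA(F_n;\Z/3)$ is a convenient place to work because so little is lost there by taking powers or finite index subgroups. Two theorems of this kind are the following.
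\begin{enumerate}
\item If $H<\IA_n(\Z/3)$ has an abelian subgroup of finite index, then $H$ is abelian (Handel and Mosher \cite{HM}).
\item $\IA_n(\Z/3)$ has \emph{unique roots}: if $\phi^k=\psi^k$ with $k\ge1$, then $\phi=\psi$ (Guerch \cite{Gu1}, answering a question in \cite{HM}).
\end{enumerate}
The second implies the first, since in a group with unique roots $\phi$ and $\phi^k$ have the same centralizer. The proof of (1) uses train tracks, and that of (2) uses relative free factor graphs.

Handel and Mosher asked, more broadly, which virtual properties of subgroups of $\IA_n(\Z/3)$ are actual properties. Statements (1) and (2) each concern one particular equation. Our main theorem treats all equations at once, and it does not require the underlying group to be free.

We say that a group $\Gamma$ has the \emph{Skolem property} if, for all $r\ge1$ and $\phi_1,\dots,\phi_r\in\Gamma$, the map
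$$\Z\to\Gamma,\qquad k\mapsto\phi_1^k\phi_2^k\cdots\phi_r^k$$
is either identically trivial or finite-to-one. This property passes to subgroups. Applied to $\phi^k\psi^{-k}$, it gives uniqueness of roots. All right-angled Artin groups in this paper are finitely generated.

\begin{theorem}\label{main}
If $G$ is a right-angled Artin group, for instance $G=F_n$, and if $m\ge3$, then $\IA(G;\Z/m)$ has the Skolem property.
\end{theorem}

\begin{corollary}\label{equations}
With $G$ and $m$ as above, let $H<\IA(G;\Z/m)$ and let $H_0<H$ have finite index. Let $w(x_1,\dots,x_s)$ be a word in the variables $x_i^{\pm1}$ and in elements of $\Out(G)$. If $w=1$ on $H_0^s$, then $w=1$ on $H^s$.

In particular, $H$ and $H_0$ satisfy the same laws and have the same centralizer in $\Out(G)$. If $H$ is virtually abelian, virtually nilpotent of class $c$, or virtually solvable of derived length $d$, then $H$ itself has that property.
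\end{corollary}

The Skolem property is strictly stronger than uniqueness of roots, and both results fail for $m=2$; see Remark~\ref{sharp}. We next enlarge the class of groups. A group is \emph{compact special} if it is the fundamental group of a compact special cube complex. Such a group is a \emph{virtual retract} of a right-angled Artin group, meaning a retract of a finite index subgroup \cite{HW}.

\begin{theorem}\label{special}
\begin{enumerate}
\item If $G$ is a virtual retract of a right-angled Artin group and $m\ge3$, then every torsion free subgroup of $\IA(G;\Z/m)$ has the Skolem property.
\item If $G$ is virtually compact special, then $\Out(G)$ has a finite index normal subgroup $\Gamma$ with the Skolem property. Corollary~\ref{equations} holds for all $H<\Gamma$.
\end{enumerate}
\end{theorem}

These theorems depend on residual properties of $G$. A separate, geometric argument extends (1) and (2) without any residual hypothesis. A group is \emph{toral relatively hyperbolic} if it is finitely generated, torsion free, and hyperbolic relative to finitely many finitely generated abelian subgroups.

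\begin{theorem}\label{toral}
Suppose that $G$ is virtually toral relatively hyperbolic, for instance a virtually torsion free hyperbolic group. Then $\Out(G)$ has a finite index subgroup with unique roots. All virtually abelian subgroups of this subgroup are abelian.
\end{theorem}

The closest earlier results that we know in these settings concern torsion and periodic orbits. For right-angled Artin groups, $\IA(G;\Z/3)$ is torsion free by work of Toinet \cite{To} and Wade \cite{Wa}. For virtually compact special groups, $\Out(G)$ is virtually torsion free by work of Fioravanti \cite{Fi}. For toral relatively hyperbolic groups, Guerch \cite{Gu2} constructed a finite index subgroup of $\Out(G)$ whose elements fix their periodic conjugacy classes and free factors. That recent preprint is an input to Theorem~\ref{toral}, but not to Theorems~\ref{main} and~\ref{special}. We do not use (1) or (2), so we obtain short new proofs of both.

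Let $R=\C[G]$, let $I\subset R$ be the augmentation ideal, and let $[R,R]$ be the linear span of the elements $ab-ba$. The spaces
$$V_d(G)=R/(I^{d+1}+[R,R]),\qquad d\ge1,$$
are finite dimensional and functorial in $G$. Inner automorphisms act trivially on them. Let $K(G)<\Out(G)$ be the subgroup that acts trivially on every $V_d(G)$. In Section~\ref{reduction} we deduce all three theorems from the next two propositions.

\begin{proposition}\label{kernel}
$K(G)$ is trivial if $G$ is a right-angled Artin group, and finite if $G$ is a virtual retract of one.
\end{proposition}

\begin{proposition}\label{roots}
If $G$ is toral relatively hyperbolic, then $\Out(G)$ has a finite index subgroup with unique roots.
\end{proposition}

Several ideas are borrowed. Approximating $\Out(G)$ by linear groups coming from nilpotent quotients goes back to Bass and Lubotzky \cite{BL}, and detecting outer automorphisms on conjugacy classes to Grossman \cite{Gr}. For free groups, the $V_d$ are truncations of the space of cyclic words used by Kawazumi and Kuno \cite{KK}. The eigenvalue condition in Lemma~\ref{sml} is a form of Borel's neatness \cite{Bo}. The induction in the proof of Proposition~\ref{roots} is modelled on \cite{Gu1}.

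The conclusion of Theorem~\ref{toral} is weaker than that of Theorem~\ref{special}, and we leave the following open.

\begin{question}
If $G$ is toral relatively hyperbolic, does some finite index subgroup of $\Out(G)$ have the Skolem property?
\end{question}

Section~\ref{background} states the results needed for the two propositions, which are proved in Sections~\ref{kernel proof} and~\ref{roots proof}.

\section{Reduction to Propositions~\ref{kernel} and~\ref{roots}}\label{reduction}

We use the Skolem--Mahler--Lech theorem in the following form \cite[Chapter 2]{EPSW}. Suppose that $u(k)=\sum_jp_j(k)\lambda_j^k$, where the $p_j$ are complex polynomials and the $\lambda_j$ lie in a torsion free subgroup of $\C^*$. If $u$ has infinitely many zeros in $\Z$, then $u$ vanishes on $\Z$.

For $m\ge3$, let $U_m$ be the group of units in the ring of all algebraic integers that are congruent to $1$ modulo $m$. This group is torsion free. Indeed, if $\zeta\in U_m$ is a root of unity, then $(\zeta-1)/m$ is an algebraic integer all of whose conjugates have absolute value less than one, so it is zero. If an automorphism of a finitely generated abelian group $L$ is trivial on $L/mL$, then its matrix on $L/\mathrm{torsion}$ is the identity plus $m$ times an integer matrix. Its eigenvalues on $L\otimes\C$ therefore lie in $U_m$.

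\begin{lemma}\label{sml}
Let $G$ be finitely generated. Suppose that the eigenvalues of $\phi_1,\dots,\phi_r\in\Out(G)$ on $H_1(G;\C)$ all lie in a torsion free subgroup $U<\C^*$. If $\theta_k=\phi_1^k\cdots\phi_r^k$ takes some value for infinitely many $k$, then $\theta_k\in K(G)$ for all $k$.
\end{lemma}

\begin{proof}
Fix $d$. The images of the powers of $I$ give an invariant filtration of $V_d(G)$. Since $I/I^2\cong H_1(G;\C)$, multiplication exhibits $I^j/I^{j+1}$ as an equivariant quotient of $H_1(G;\C)^{\otimes j}$. The eigenvalues of each $\phi_i$ on $V_d(G)$ thus lie in $U$.

By Jordan normal form, each matrix entry of $\phi_i^k$ has the form $\sum_j p_j(k)\lambda_j^k$ with $\lambda_j\in U$. Such functions form a ring containing the constants, so the entries of $\theta_k$ have this form too. Each of them takes some value infinitely often, and so is constant by the Skolem--Mahler--Lech theorem. As $\theta_0=1$, every $\theta_k$ acts trivially on $V_d(G)$.
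\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{special}(1) assuming Proposition~\ref{kernel}]
Apply Lemma~\ref{sml} with $U=U_m$. In both cases the group under consideration meets $K(G)$ trivially.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equations}]
We use only that $H$ lies in a normal subgroup $\Gamma$ of $\Out(G)$ with the Skolem property. Let $h_1,\dots,h_s\in H$. Moving the coefficients of $w$ to the right gives
$$w(h_1^k,\dots,h_s^k)=\phi_1^k\cdots\phi_r^k\;w(1,\dots,1)=\phi_1^k\cdots\phi_r^k,$$
where each $\phi_i\in\Gamma$ is a conjugate of some $h_j^{\pm1}$ and does not depend on $k$. For infinitely many $k$ all the $h_j^k$ lie in $H_0$, and then the product is trivial. It is therefore trivial for $k=1$.
\end{proof}

We write $i_g$ for the inner automorphism $x\mapsto gxg^{-1}$.

\begin{lemma}\label{commensurable}
Let $G_0<G$ be characteristic and of finite index, with finitely generated center $Z$. Let $\Gamma_0<\Out(G_0)$ be torsion free and of finite index. If $Z$ is trivial or $\Out(G)$ is residually finite, then a finite index subgroup of $\Out(G)$ embeds in $\Gamma_0$.
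\end{lemma}

\begin{proof}
Put $Q=G/G_0$ and $E=\Aut(G)/\{i_g:g\in G_0\}$. Let $N_1$ and $N_2$ be the kernels of $E\to\Out(G)$ and $E\to\Out(G_0)$. Clearly $N_1$ is finite. An element of $N_2$ that acts trivially on $Q$ has a representative $\Theta$ that is the identity on $G_0$. The map $g\mapsto\Theta(g)g^{-1}$ then defines a cocycle $Q\to Z$, and coboundaries correspond to the $i_z$ with $z\in Z$. There are thus at most $|H^1(Q;Z)|<\infty$ such elements, and $N_2$ is finite.

Let $E_0<E$ be the finite index subgroup of elements that act trivially on $Q$ and map into $\Gamma_0$. Since $\Gamma_0$ is torsion free, $E_0\cap N_1\subset N_2$. If $Z$ is trivial, then so is $E_0\cap N_2$. Otherwise, intersect $E_0$ with the preimage of a finite index subgroup of $\Out(G)$ that meets the image of $N_2$ trivially. In either case $E_0\cap N_1=E_0\cap N_2$, so the images of $E_0$ in $\Out(G)$ and in $\Gamma_0$ are isomorphic.
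\end{proof}

\begin{proof}[Proof of Theorems~\ref{special}(2) and~\ref{toral} assuming the propositions]
Let $G$ be virtually compact special. It has a characteristic finite index subgroup $G_0$ that is a virtual retract of a right-angled Artin group. The center of $G_0$ is finitely generated, like every abelian subgroup of a right-angled Artin group. Outer automorphism groups of virtually compact special groups are residually finite \cite{AMS}. Hence some finite index subgroup $\Gamma_0<\IA(G_0;\Z/3)$ meets the finite group $K(G_0)$ trivially. By Lemma~\ref{sml} it has the Skolem property, and in particular it is torsion free. Apply Lemma~\ref{commensurable} and pass to a normal subgroup of finite index.

For Theorem~\ref{toral}, choose a characteristic finite index subgroup $G_0$ that is toral relatively hyperbolic. If it is abelian, then Theorem~\ref{special} applies to $G$. If not, its center is trivial, and we combine Proposition~\ref{roots} with Lemma~\ref{commensurable}.
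\end{proof}

\begin{remark}\label{sharp}
The following examples show the limits of these statements.
\begin{enumerate}
\item \emph{Unique roots do not imply the Skolem property.} Thompson's group $F$ is bi-orderable, so it has unique roots. Choose $t\in F$ without fixed points in $(0,1)$. Choose $a\in F$ whose support is an open interval $J$ with closure in $(0,1)$ and with $J\cap tJ\ne\emptyset$. Then $[a,t^kat^{-k}]$ is a product of four $k$th powers that is trivial for large $k$ but not for $k=1$.

\item \emph{Level $2$ fails.} For basis elements $x,y$ of $F_n$, the automorphisms $x\mapsto xy^2$ and $y\mapsto y^{-1}$ generate an infinite dihedral subgroup of $\IA(F_n;\Z/2)$.

\item \emph{No level works for all compact special groups.} Given $m$, choose $q\ge3$ prime to $m$. Let $A=F_2\times F_2\times F_2$, and let $G$ be the kernel of the map $A\to\Z/q$ that sends all six generators to $1$. Commutators of elements $(x,x',1)$ and $(y,1,y')$ of $G$, and their analogs for the other factors, show that $[G,G]=[A,A]$. Thus $A/G=\Z/q$ embeds in $\IA(G;\Z/m)$, and $H_1(G;\Z/m)=H_1(A;\Z/m)$. Choose a matrix in $\SL_2(\Z)$ that is $1$ modulo $m$ and $-1$ modulo $q$, lift it to $\Aut(F_2)$, and apply it to all three factors. The resulting element of $\IA(G;\Z/m)$ inverts $A/G$. Together they generate a non-abelian virtually cyclic group.

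\item \emph{The torsion hypothesis in Theorem~\ref{toral} is forced.} Any group $G$ embeds in $\Out(G*\langle t\rangle)$ through the automorphisms $t\mapsto tg$. So the conclusion for $G*\Z$ implies that $G$ is virtually torsion free.
\end{enumerate}
\end{remark}

\section{Background}\label{background}

An automorphism is \emph{pointwise inner} if it takes every element to a conjugate of itself. Square brackets denote conjugacy classes of elements and of subgroups.

\subsection{Right-angled Artin groups}

Let $A$ be a right-angled Artin group.

\begin{fact}[{\cite[Theorem 1.1 and Proposition 6.9]{Mi}}]\label{minasyan}
Two elements of $A$ that are conjugate in every finite quotient are conjugate in $A$. Every pointwise inner automorphism of $A$ is inner.
\end{fact}

\paragraph{The cube complex}
We view $A$, with its word metric $d$, as the vertex set of the universal cover of the Salvetti complex. Nearest point projection to a non-empty convex set $M\subset A$ is $1$-Lipschitz. The hyperplanes that separate a point $x$ from its projection are exactly those that separate $x$ from $M$, and there are $d(x,M)$ of them.

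For each standard generator $v$, the hyperplanes labelled $v$ are disjoint and are dual to the edges of an $A$-tree $T_v$. There is an equivariant surjection $\pi_v$ from $A$ to the vertex set of $T_v$. Preimages of subtrees are convex, and $d(x,y)=\sum_vd(\pi_vx,\pi_vy)$.

\paragraph{Translation lengths}
Let $\ell_v(g)$ be the translation length of $g$ on $T_v$, and let $C_v(g)$ be the vertex set of its axis or fixed subtree. If $C_v(g)$ and $C_v(h)$ are disjoint, then by \cite{CM}
\begin{equation}\label{bridge}
\ell_v(gh)=\ell_v(g)+\ell_v(h)+2\,d(C_v(g),C_v(h)).
\end{equation}
Put $\|g\|=\min_{x\in A}d(x,gx)$. Powers of cyclically reduced words are reduced, so
\begin{equation}\label{length}
\|g\|=\lim_{n\to\infty}d(1,g^n)/n=\sum_v\ell_v(g).
\end{equation}

\subsection{Toral relatively hyperbolic groups}

For the rest of this section $G$ is toral relatively hyperbolic. So are its free factors and its finite index subgroups. There are finitely many conjugacy classes of non-cyclic maximal abelian subgroups of $G$, and all maximal abelian subgroups are malnormal. It follows that commuting conjugate elements are equal, that non-abelian subgroups have trivial centralizer, and that a non-abelian $G$ has no non-trivial abelian normal subgroup.

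\begin{fact}\label{pointwise}
Every pointwise inner automorphism of a non-abelian subgroup of $G$ is inner.
\end{fact}

\begin{proof}
This is proved in \cite{AMS} for all acylindrically hyperbolic groups without non-trivial finite normal subgroups. A non-abelian subgroup of $G$ is such a group, since it is torsion free and is neither parabolic nor virtually cyclic.
\end{proof}

\begin{fact}\label{fix}
The common fixed subgroup of finitely many automorphisms of $G$ is finitely generated.
\end{fact}

\begin{proof}
Each fixed subgroup is quasiconvex relative to the non-cyclic maximal abelian subgroups \cite{MO}, and hence so is their intersection \cite{Hr}. Relatively quasiconvex subgroups of $G$ are finitely generated, because all parabolic subgroups are.
\end{proof}

\begin{definition}\label{admissible}
A subgroup $\Gamma<\Out(G)$ is \emph{admissible} if every $\phi\in\Gamma$ satisfies the following.
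\begin{description}
\item[(A1)] $\phi$ fixes its periodic conjugacy classes of elements and of free factors. Every automorphism representing $\phi$ fixes its periodic elements.
\item[(A2)] $\phi$ acts trivially on $H_1(G;\Z/3)$.
\item[(A3)] For each non-cyclic maximal abelian subgroup $M$, $\phi$ fixes $[M]$ and acts trivially on $M/3M$.
\end{description}
\end{definition}

\begin{fact}\label{guerch}
$\Out(G)$ has an admissible subgroup of finite index. If $\Gamma$ is admissible and fixes the conjugacy class of a free factor $A$, then the restriction $\Gamma|A<\Out(A)$ is admissible.
\end{fact}

\begin{proof}
A finite index subgroup satisfying (A1) is given by \cite[Theorem 1.1]{Gu2}, and (A2) and (A3) are finite index conditions. The second statement holds because $A$ is malnormal and $H_1(A;\Z/3)$ injects in $H_1(G;\Z/3)$.
\end{proof}

\subsection{Invariant trees}

Assume that $G$ is non-abelian, and identify it with its group of inner automorphisms. A simplicial $G$-tree $S$ is \emph{invariant} under $H<\Out(G)$ if the action of $G$ extends to the preimage of $H$ in $\Aut(G)$. Then $H$ acts on the graph $S/G$, and the surjection $H_1(G;\Z/3)\to H_1(S/G;\Z/3)$ is equivariant. If $\phi\in H$ acts trivially on $S/G$, then the representatives of $\phi$ that fix a vertex $v$ determine an element $\phi|G_v\in\Out(G_v)$.

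We say that $\phi$ \emph{acts trivially} on a set $\cP$ of conjugacy classes of subgroups if, for each $[P]\in\cP$, some representative of $\phi$ is the identity on $P$. The next fact describes the canonical abelian JSJ tree relative to $\cP$ and to the non-cyclic abelian subgroups.

\begin{fact}[{\cite[Sections 3 and 4]{GL1}, \cite[Chapter 9]{GL2}}]\label{jsj}
Let $\cP$ be a finite set of conjugacy classes of finitely generated subgroups, relative to which $G$ is freely indecomposable. There is a minimal $G$-tree $S_\cP$, possibly a point, with the following properties.
\begin{enumerate}
\item The members of $\cP$ are elliptic, and $S_\cP$ is invariant under the stabilizer of $\cP$ in $\Out(G)$.
\item Edge stabilizers are non-trivial. Each edge joins a vertex with abelian stabilizer to a vertex with non-abelian stabilizer. The stabilizers of the abelian vertices are pairwise distinct maximal abelian subgroups.
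\item Each non-abelian vertex $v$ is of one of two types.
\begin{description}
\item[Surface:] $G_v$ is the fundamental group of a compact surface, and the incident edge groups lie in boundary subgroups.
\item[Rigid:] the group of outer automorphisms that act trivially on $\cP$ and on $S_\cP/G$ has finite image in $\Out(G_v)$.
\end{description}
\end{enumerate}
\end{fact}

\paragraph{Free factor systems}
A decomposition $G=A_1*\dots*A_p*F_N$ with all $A_i$ non-trivial defines a \emph{free factor system} $\F=\{[A_1],\dots,[A_p]\}$. It is \emph{proper} if $\F\ne\{[G]\}$. Free factor systems are ordered by inclusion up to conjugacy, and chains are finite. If $G$ splits freely relative to $\cP$, then the Grushko decomposition relative to $\cP$ gives a proper free factor system that carries $\cP$ and is invariant under the stabilizer of $\cP$.

Suppose that $G$ is freely decomposable and $\F$ is proper. We call $\F$ \emph{sporadic} if $(p,N)$ is $(2,0)$ or $(1,1)$. In that case the one-edge free splitting with vertex groups $\F$ is unique, and so is invariant under the group $\Out(G,\F)$ of outer automorphisms that fix each $[A_i]$.

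Now let $\F$ be non-sporadic. A \emph{proper $(G,\F)$-free factor} is a vertex group $B$ of a non-trivial free splitting relative to $\F$, where $B$ is non-trivial and not conjugate into any $A_i$. The class $[B]$, together with the $[A_i]$ that it does not carry, forms a proper free factor system strictly larger than $\F$. An element of $\Out(G,\F)$ is \emph{fully irreducible} if no such $[B]$ is periodic under it.

\begin{fact}\label{arational}
Let $\F$ be non-sporadic, and suppose that $H<\Out(G,\F)$ centralizes a fully irreducible element. Then a finite index normal subgroup $H_0<H$ fixes the homothety class of an $\R$-tree $T$, with a minimal isometric $G$-action, such that:
\begin{enumerate}
\item The members of $\F$ are elliptic and arc stabilizers are trivial. The set of $G$-orbits of directions at branch points is finite and non-empty.
\item For any non-degenerate arcs $J,J'\subset T$, some $gJ\cap J'$ is non-degenerate.
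\item The scaling homomorphism $H_0\to\R_{>0}$ has cyclic image. Its kernel is the set of elements of $H_0$ that are not fully irreducible.
\end{enumerate}
\end{fact}

\begin{proof}
A fully irreducible element is loxodromic on the relative free factor graph \cite[Theorem 4.1]{GH}, so $H$ fixes a point of the boundary of that graph. Hence $H$ virtually fixes the homothety class of an arational tree $T$; see \cite[Theorem 3.4]{GH}, and \cite[Section 2.4]{Gu1} for this formulation. Arational trees are mixing \cite{Ho2}, which gives (2). They are very small with dense orbits, which gives (1) by \cite[Section 4]{Ho1}. Item (3) is \cite[Lemma 6.2, Proposition 6.3 and Corollary 6.12]{GH}.
\end{proof}

\section{Proof of Proposition~\ref{kernel}}\label{kernel proof}

Fix a right-angled Artin group $A$. We first show that the spaces $V_d(A)$ separate conjugacy classes. The reason is that every representation with finite image can be joined to the trivial one by an analytic path.

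\begin{lemma}\label{separation}
If $g,h\in A$ have the same image in $V_d(A)$ for all $d$, then they are conjugate.
\end{lemma}

\begin{proof}
Let $\rho:A\to\GL_N(\C)$ have finite image. For each standard generator $v$ the matrix $\rho(v)$ is diagonalizable, so $\rho(v)=\exp X_v$ for some polynomial $X_v$ in $\rho(v)$. If $v$ and $v'$ commute, then so do $X_v$ and $X_{v'}$. Therefore
$$\rho_t(v)=\exp(tX_v)$$
defines a homomorphism from $\C[A]$ to the algebra of $N\times N$ matrices whose entries are entire functions of $t$.

As $\rho_0$ is the trivial representation, every matrix in $\rho_t(I)$ is divisible by $t$. Since $g-h\in I^{d+1}+[R,R]$ and the trace vanishes on $\rho_t([R,R])$, the entire function $\tr\rho_t(g)-\tr\rho_t(h)$ is divisible by $t^{d+1}$. This holds for every $d$, so the function is zero. At $t=1$ we get $\tr\rho(g)=\tr\rho(h)$.

The characters of a finite group separate its conjugacy classes. So $g$ and $h$ are conjugate in every finite quotient of $A$, and Fact~\ref{minasyan} applies.
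\end{proof}

\begin{lemma}\label{tuples}
Given $s$ and $L$, the tuples $(g_1,\dots,g_s)\in A^s$ with $\|g_i\|\le L$ and $\|g_ig_j\|\le L$ for all $i,j$ fall into finitely many orbits under simultaneous conjugation.
\end{lemma}

\begin{proof}
By \eqref{length}, the non-empty $g$-invariant set $M(g)=\{x:d(x,gx)=\|g\|\}$ equals $\bigcap_v\pi_v^{-1}C_v(g)$. In particular it is convex.

We claim that $\pi_vM(g)=C_v(g)$. If $g$ is hyperbolic on $T_v$, this holds because $M(g)$ spans a connected $g$-invariant subgraph. If $g$ fixes a vertex $p\in T_v$, then projection to the $g$-invariant convex set $\pi_v^{-1}(p)$ is $1$-Lipschitz and commutes with $g$. It therefore maps $M(g)$ into itself, so $p\in\pi_vM(g)$. This proves the claim.

Put $M_i=M(g_i)$. By the claim, a hyperplane labelled $v$ that separates $M_i$ from $M_j$ is dual to an edge that separates $C_v(g_i)$ from $C_v(g_j)$. By \eqref{bridge} and \eqref{length}, at most $L/2$ hyperplanes separate $M_i$ from $M_j$.

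Choose $x_1\in M_1$, and for $j\ge2$ let $x_j$ be the projection of $x_{j-1}$ to $M_j$. Consider a hyperplane that separates $M_i$ from $x_j$ but not from $x_{j-1}$. It separates $x_{j-1}$ from $x_j$, and hence from all of $M_j$. So it separates $M_i$ from $M_j$. It follows that
$$d(x_j,M_i)\le d(x_{j-1},M_i)+L/2.$$
Since $x_i\in M_i$, we obtain $d(x_s,M_i)\le sL/2$, and so $d(x_s,g_ix_s)\le(s+1)L$ for all $i$. Thus all the $x_s^{-1}g_ix_s$ lie in a fixed finite ball.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
Let $A'<A$ have finite index, and let $\sigma:A'\to G$ be a retraction. Suppose that $\Phi\in\Aut(G)$ represents an element of $K(G)$. For each $g\in G$, the elements $g$ and $\Phi(g)$ agree in every $V_d(G)$, and hence in every $V_d(A)$. By Lemma~\ref{separation} they are conjugate in $A$. If $G=A$, then Fact~\ref{minasyan} shows that $\Phi$ is inner.

In general, let $g_1,\dots,g_s$ generate $G$. We have $\|\Phi(g)\|=\|g\|$ for all $g\in G$. By Lemma~\ref{tuples}, the tuples $(\Phi(g_1),\dots,\Phi(g_s))$ lie in finitely many $A$-orbits as $\Phi$ varies, and so in finitely many $A'$-orbits. If $\Phi$ and $\Phi'$ give the same $A'$-orbit, then $\Phi'=i_a\Phi$ for some $a\in A'$. Applying $\sigma$ gives $\Phi'=i_{\sigma(a)}\Phi$, so $\Phi$ and $\Phi'$ agree in $\Out(G)$. Hence $K(G)$ is finite.
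\end{proof}

\section{Proof of Proposition~\ref{roots}}\label{roots proof}

The strategy is to compare two roots of the same element on a tree that both preserve. Lemma~\ref{tree} makes the comparison, Lemma~\ref{jsj step} applies it to JSJ trees, and Lemmas~\ref{family} and~\ref{graph} produce a suitable JSJ tree when $G$ is a free product.

\begin{notation}\label{standing}
In the lemmas of this section, $G$ is a non-abelian toral relatively hyperbolic group, $H=\langle\phi,\psi\rangle<\Out(G)$ is admissible, and $\phi^k=\psi^k$ for some $k\ge1$. The element $\zeta=\phi^k$ is central in $H$. Put $\delta=\phi^{-1}\psi$. Its normal closure $D$ in $H$ is generated by the $k$ elements $\phi^i\delta\phi^{-i}$, $0\le i<k$. For $\Phi\in\Aut(G)$ and $b\in G$, put
$$N_\Phi(b)=b\,\Phi(b)\cdots\Phi^{k-1}(b),\qquad\text{so that}\qquad(i_b\Phi)^k=i_{N_\Phi(b)}\Phi^k.$$
\end{notation}

For free groups, the next lemma appears in \cite[Section 3]{Gu1}.

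\begin{lemma}\label{norm}
If $\Phi$ represents $\phi$, then $N_\Phi:G\to G$ is injective.
\end{lemma}

\begin{proof}
If $N_\Phi(b)=N_\Phi(b')$, then $(bt)^k=(b't)^k$ in $G\rtimes_\Phi\langle t\rangle$. This element commutes with $u=(b't)(bt)^{-1}=b'b^{-1}$, so $u$ is periodic under $i_b\Phi$. By (A1) it is fixed, which means that $u$ commutes with $bt$. Then $(b't)^k=u^k(bt)^k$, so $u^k=1$ and $u=1$.
\end{proof}

\begin{lemma}\label{tree}
Let $S$ be an $H$-invariant tree with at least one edge and with abelian edge stabilizers. Suppose that:
\begin{enumerate}
\item $H$ acts trivially on $S/G$, and $\phi|G_v=\psi|G_v$ for every vertex $v$;
\item each edge $e$ is fixed by representatives $\Phi_e$ of $\phi$ and $\Psi_e$ of $\psi$ with $\Phi_e^k=\Psi_e^k$.
\end{enumerate}
Then $\phi=\psi$.
\end{lemma}

\begin{proof}
Let $v$ be an endpoint of $e$. By (1) there is $c\in G_v$ such that $\Psi_e=i_c\Phi_e$ on $G_v$. We claim that $\Psi_e=\Phi_e$ on $G_v$. This is clear if $G_v$ is abelian. Otherwise, $N_{\Phi_e}(c)$ centralizes $G_v$ by (2) and so is trivial, and Lemma~\ref{norm} gives $c=1$.

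If $e'$ is another edge at $v$, then $\Phi_{e'}=i_b\Phi_e$ and $\Psi_{e'}=i_{b'}\Psi_e$ with $b,b'\in G_v$. Taking $k$th powers and using the claim, we find
$$N_{\Phi_e}(b)=N_{\Psi_e}(b')=N_{\Phi_e}(b').$$
So $b=b'$ by Lemma~\ref{norm}. As $S$ is connected, $\Delta=\Phi_e^{-1}\Psi_e$ does not depend on $e$, and therefore fixes every edge. For each $g\in G$, the element $\Delta(g)g^{-1}$ then acts trivially on $S$. The kernel of the $G$-action is abelian and normal, hence trivial. So $\Delta$ is the identity.
\end{proof}

\begin{lemma}\label{jsj step}
Suppose that $G$ is not a closed surface group, and that $\cP$ is an $H$-invariant set as in Fact~\ref{jsj}. If a non-zero power of $\delta$ acts trivially on $\cP$, and $H$ acts trivially on $S_\cP/G$, then $\phi=\psi$.
\end{lemma}

\begin{proof}
We first show that $\phi|G_v=\psi|G_v$ for every vertex $v$.

Suppose that $G_v$ is abelian. Then $H|G_v$ lies in $\IA(G_v;\Z/3)$, by (A1) if $G_v$ is cyclic and by (A3) if not. This group has unique roots by Theorem~\ref{main}.

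Suppose that $v$ is a surface vertex. The surface has boundary, so $G_v$ is free. Let $E<H_1(G_v;\Z)$ be generated by the incident edge groups, which are cyclic. For each edge $e$ at $v$, every element of $H$ has a representative that fixes $e$, and by (A1) this representative is the identity on $G_e$. So $H$ acts trivially on $E$. By the Mayer--Vietoris sequence, the kernel of $H_1(G_v;\Z/3)\to H_1(G;\Z/3)$ lies in the image of $E$. Hence (A2) implies that $H$ acts trivially on $(H_1(G_v;\Z)/E)\otimes\Z/3$. All eigenvalues of $\phi$ and $\psi$ on $H_1(G_v;\C)$ therefore lie in $U_3$. Since $K(G_v)$ is trivial, Lemma~\ref{sml} gives $\phi|G_v=\psi|G_v$.

Suppose that $v$ is rigid, so that $\delta|G_v$ has finite order. Let $\Delta$ represent $\delta$ and fix $v$, and let $g\in G_v$. The class $[g]$ is $\delta$-periodic, so by (A1) we have $\Delta(g)=cgc^{-1}$ for some $c\in G$. If $g$ fixes no edge at $v$, then $v$ is the only fixed vertex of both $g$ and $\Delta(g)$, and so $c\in G_v$. If $g$ fixes an edge $e$ at $v$, choose $b\in G_v$ such that $i_b\Delta$ fixes $e$. Then $g$ and $i_b\Delta(g)$ both lie in $G_e$. They commute and are conjugate in $G$, so they are equal. Thus $\Delta$ is pointwise inner on $G_v$, and $\delta|G_v$ is trivial by Fact~\ref{pointwise}.

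If $S_\cP$ is a point, we are done. Otherwise it remains to check condition (2) of Lemma~\ref{tree}. Let $v$ be the non-abelian endpoint of an edge $e$. Choose a representative $\Phi_e$ of $\phi$ that fixes $e$, and a representative $\Psi_e$ of $\psi$ that fixes $v$ and agrees with $\Phi_e$ on $G_v$. Then $\Psi_e$ preserves $G_e$, and hence the maximal abelian subgroup containing $G_e$. By Fact~\ref{jsj}(2) it fixes the other endpoint of $e$. Finally, $\Phi_e^k$ and $\Psi_e^k$ differ by conjugation by an element that centralizes $G_v$, so they are equal.
\end{proof}

In the next two lemmas we assume in addition:
\begin{description}
\item[($*$)] $G$ is freely decomposable, $\F$ is a maximal proper $H$-invariant free factor system, $\F$ is non-sporadic, and $D$ acts trivially on $\F$.
\end{description}
By (A1), $H<\Out(G,\F)$. The use of a fixed arc in the following proof comes from the study of tree stabilizers by Guirardel and Levitt; see \cite[Section 6]{GH}.

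\begin{lemma}\label{family}
There is a finite $H$-invariant set $\cP\supset\F$ of conjugacy classes of finitely generated subgroups such that $G$ is freely indecomposable relative to $\cP$ and a non-zero power of $\delta$ acts trivially on $\cP$.
\end{lemma}

\begin{proof}
If the class of a proper $(G,\F)$-free factor were $\zeta$-periodic, it would be periodic under both $\phi$ and $\psi$. It would then be $H$-invariant by (A1), contrary to the maximality of $\F$. So $\zeta$ is fully irreducible. Let $T$ and $H_0$ be as in Fact~\ref{arational}. The preimage of $H_0$ in $\Aut(G)$ acts on $T$ by homotheties.

Let $H_1<H_0$ be the kernel of the scaling homomorphism. By Fact~\ref{arational}(3), $H_1$ is normal in $H$, and $\zeta$ generates a central subgroup of finite index in $H/H_1$. By Schur's theorem, $H/H_1$ has finite commutator subgroup. Since $\delta$ has finite order in the abelianization of $H$, the image of $D$ in $H/H_1$ is finite. As $D$ is finitely generated, it has a characteristic finite index subgroup $D_0$ that lies in $H_1$ and fixes every $G$-orbit of directions at branch points. The group $D_0$ is finitely generated and normal in $H$.

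Let $\omega$ be a direction at a branch point. Its stabilizer in $G$ fixes an arc and so is trivial. Each $\eta\in D_0$ therefore has a unique representative $s_\omega(\eta)$ that fixes $\omega$, and $s_\omega:D_0\to\Aut(G)$ is a homomorphism. Let $B_\omega<G$ be the common fixed subgroup of $s_\omega(D_0)$. It is finitely generated by Fact~\ref{fix}. If $\Theta$ represents an element of $H_0$, then $\Theta(B_\omega)=B_{\Theta\omega}$. So the $H_0$-orbit of $[B_\omega]$ is finite, and hence so is its $H$-orbit. Fix $\omega$, and let $\cP$ be the union of this $H$-orbit with $\F$. Being normal in $H$, the group $D_0$ acts trivially on $\cP$, and it contains a non-zero power of $\delta$.

We claim that $B_\omega$ fixes no point of $T$. The finitely generated group $s_\omega(D_0)$ acts by isometries and fixes $\omega$, so it fixes some non-degenerate arc $J_0$ pointwise. Given $p\in T$, choose non-degenerate subarcs $J,J'\subset J_0$ on which the function $d(p,\cdot)$ has disjoint ranges. Choose $g\in G$ such that $gJ\cap J'$ is non-degenerate. Then $gp\ne p$. On the other hand, for $\Delta\in s_\omega(D_0)$ and $x\in J\cap g^{-1}J'$ we have
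$$gx=\Delta(gx)=\Delta(g)x.$$
Arc stabilizers are trivial, so $\Delta(g)=g$. Thus $g\in B_\omega$, which proves the claim.

In particular $\F$ does not carry $B_\omega$. If $G$ split freely relative to $\cP$, then the relative Grushko decomposition would give a proper $H$-invariant free factor system strictly larger than $\F$.
\end{proof}

\begin{lemma}\label{graph}
For $\cP$ as in Lemma~\ref{family}, $H$ acts trivially on $X=S_\cP/G$.
\end{lemma}

\begin{proof}
We may assume that $X$ has an edge. Let $\eta\in H$. By (A1), (A3) and Fact~\ref{jsj}(2), $\eta$ fixes every abelian vertex of $X$. Suppose that it moves a non-abelian vertex $y$, and let $v\in S_\cP$ be a lift of $y$.

Assume first that $y$ has valence one, so that the edges at $v$ form the $G_v$-orbit of a single edge $e$. Let $A$ be any subgroup with $[A]\in\F$ and $A\cap G_v\ne1$. If $v$ were the only vertex fixed by $A$, then a representative of $\eta$ preserving $A$ would fix $v$. So $A$, which is elliptic, fixes a vertex other than $v$. After conjugating $A$ by an element of $G_v$, we therefore have $A\cap G_v<G_e$. Since $G_e$ is abelian and $A$ is malnormal, $A\cap G_v=G_e$.

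By the Kurosh subgroup theorem, either $G_v$ is the free product of $G_e$ and a non-trivial free group, or $G_v$ is a non-abelian free group and $G_e$ is cyclic. In both cases some non-zero homomorphism $G_v\to\Z/3$ vanishes on $G_e$. It extends to a homomorphism $\chi:G\to\Z/3$ that vanishes on the stabilizers of all vertices outside the orbit of $v$. By (A2), $\eta$ fixes $\chi$. So $\eta$ fixes $y$, a contradiction.

There are thus distinct edges $e_1,e_2$ of $X$ at $y$. Orient all edges towards their abelian endpoints. Then $c=e_1-e_2-\eta e_1+\eta e_2$ is a cycle. The coefficient of $\eta e_1$ is $-1$ in $c$ and $+1$ in $\eta c$. This is impossible, since $\eta$ acts trivially on $H_1(X;\Z/3)$.

Hence $\eta$ fixes all vertices of $X$. If it moved an edge $e$, then the cycle $e-\eta e$ would give the same contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{roots}]
Suppose first that $G$ is freely indecomposable. If it is abelian or a closed surface group, then it is virtually compact special and Theorem~\ref{special} applies. Otherwise, choose an admissible finite index subgroup of $\Out(G)$ that acts trivially on $S_\emptyset/G$. It has unique roots by Lemma~\ref{jsj step}.

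Now let $G$ be arbitrary. It has finitely many conjugacy classes of non-cyclic freely indecomposable free factors $B$, and an admissible group fixes each of them. By Fact~\ref{guerch} and the previous paragraph, there is an admissible finite index subgroup $\Gamma<\Out(G)$ such that every $\Gamma|B$ has unique roots. It therefore suffices to prove the following statement for all toral relatively hyperbolic $G$.
\begin{quote}
If $H=\langle\phi,\psi\rangle$ is admissible, if $\phi^k=\psi^k$, and if $\phi|B=\psi|B$ for every non-cyclic freely indecomposable free factor $B$, then $\phi=\psi$.
\end{quote}

We induct on the number of factors, cyclic ones included, in a Grushko decomposition of $G$. If there is only one, then the statement holds by hypothesis, or by (A2) when $G=\Z$. Otherwise the classes $[B]$ form a proper, possibly empty, $H$-invariant free factor system. We may thus choose a maximal proper $H$-invariant free factor system $\F$. By (A1), $H$ fixes each $[A]\in\F$. By Fact~\ref{guerch} and induction, $\phi|A=\psi|A$. Hence $D$ acts trivially on $\F$.

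If $\F$ is sporadic, let $S$ be the tree of the associated one-edge free splitting. The group $H$ fixes the vertices of $S/G$, and by (A2) it does not reverse the edge if that edge is a loop. Since edge stabilizers are trivial, each element of $H$ has a unique representative fixing a given edge of $S$. This uniqueness gives condition (2) of Lemma~\ref{tree}, and so $\phi=\psi$.

If $\F$ is non-sporadic, then ($*$) holds. Lemmas~\ref{family} and~\ref{graph} supply the hypotheses of Lemma~\ref{jsj step}, and again $\phi=\psi$.
\end{proof}

\end{document}
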